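# Faster Near-Linear Time Algorithms for Streett Objectives in Graphs and MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Streett (strong fairness) objective consists of request–grant pairs and demands that every request that recurs forever is also granted forever. We study the computation of the winning set for such objectives in graphs and Markov decision processes (MDPs) with $n$ vertices, $m$ edges, and pairs of total size $b$. Except on very dense inputs, the best known bound is $O(m\log^4 n+b\log n)$ expected time. We give Las Vegas algorithms with running time $O(m\log^3 n+b\log n)$, in expectation and with high probability. Within the same total time they maintain the winning set under deletions of player-1 edges. The improvement comes from a new algorithm for decremental strongly connected components with total update time $O(m\log^3 n)$, which improves the $O(m\log^4 n)$ bound of Bernstein, Probst and Wulff-Nilsen. We also obtain $O(m\log^3 n)$ time for maximal end-component decomposition and almost-sure reachability.

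## 1 Introduction

In this work we speed up the verification of strong fairness in graphs and MDPs. We introduce the problem, review the known bounds, and then state our results.

*Models.* A finite nondeterministic system is modeled by a directed graph whose infinite paths are its executions. In an MDP some vertices choose their successor at random, and the remaining choices belong to a controller, called player 1 [1].

*Specification.* A Streett objective lists pairs $(L_j,U_j)$ of vertex sets. An execution that visits $L_j$ infinitely often must also visit $U_j$ infinitely often. Every $\omega$-regular property can be brought into this form by taking a product with a deterministic automaton.

*Satisfaction.* A vertex of a graph is winning if some infinite path from it meets the objective. A vertex of an MDP is winning if player 1 can meet the objective from it with probability 1.

**Previous results.** The classical algorithms alternate between computing strongly connected components (SCCs), or maximal end-components (MECs) in MDPs, and removing requests that cannot be granted. Refinements of this scheme run in time $O(\min(n^2,m\sqrt{m\log n})+b\log n)$ [6, 8, 9, 12].

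Chatterjee, Dvořák, Henzinger and Svozil [7] obtained near-linear expected time by using the decremental SCC algorithm of Bernstein, Probst and Wulff-Nilsen [2]. With the logarithmic factors written out, their bound is $O(m\log^4 n+b\log n)$. Later, van den Brand et al. [4, Theorem 1.8] maintained SCCs deterministically in total time $m\cdot e^{O((\log m)^{5/6}\log\log m)}$. This removes the randomness from [7], at a superpolylogarithmic cost. To our knowledge, $O(m\log^4 n)$ has remained the best bound for decremental SCCs in general graphs.

**Our contributions.** Our algorithms always give correct answers, and their time bounds hold both in expectation and with high probability.

- We maintain the SCCs of a graph under edge deletions in total time $O(m\log^3 n)$ (Theorem 12). This is the main technical result.
- We compute the winning set of a Streett objective in a graph in time $O(m\log^3 n+b\log n)$ (Theorem 14).
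- In MDPs we obtain time $O(m\log^3 n)$ for MECs and almost-sure reachability, and $O(m\log^3 n+b\log n)$ for Streett objectives. These bounds include maintaining the answer under player-1 edge deletions (Theorems 16–18).

*Table 1: Summary of results. The previous bounds hold in expectation.*

| Problem | New running time | Previous near-linear bound |
|---|---|---|
| Decremental SCCs | $O(m\log^3 n)$ | $O(m\log^4 n)$ [2] |
| Streett objectives in graphs | $O(m\log^3 n+b\log n)$ | $O(m\log^4 n+b\log n)$ [7] |
| MECs, static and decremental | $O(m\log^3 n)$ | $O(m\log^4 n)$ [7] |
| Almost-sure reachability | $O(m\log^3 n)$ | $O(m\log^4 n)$ [7] |
| Streett objectives in MDPs | $O(m\log^3 n+b\log n)$ | $O(m\log^4 n+b\log n)$ [7] |

We do not improve the term $b\log n$, and a deterministic near-linear algorithm remains open.

*Technique.* The algorithm of [2] has $O(\log n)$ levels. On each level a vertex takes part in an expected $O(\log n)$ shortest-path trees, each of depth $O(\log^2 n)$, and it pays for the full depth of each tree. We reduce the amortized payment per tree to $O(\log n)$ in three steps.

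1. We accept a root only if little of the graph is much closer to it than the bulk is. We then maintain a roundtrip ball, the *core*, that extends just $O(\log n)$ beyond the bulk. An average vertex leaves the core after $O(\log n)$ label changes, regardless of the depth.
2. The other vertices keep their distances to and from the core, and they are cut off as soon as these distances fail to have an exponential tail. Such cuts never affect the core.
3. When a core collapses, we charge the rebuilding to a potential that counts vertices with an exponential discount in their roundtrip distance.

*Sources of ideas.* The hierarchy of levels and the distance labels on a contracted graph are from [2], which builds on [10, 11, 13]. Random roots are due to Roditty and Zwick [15]. Our cut criterion is Seymour's region growing [16], in essentially the "lopsided" form of Bringmann et al. [5]. A large shrinking set serves as the source of shortest-path trees in [3], and exponential discounting of distances underlies the clustering of [14]. What is new is the use of roundtrip cores with small slack, together with their amortized analysis. The reductions in Sections 4 and 5 are streamlined variants of those in [7, 12].

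## 2 Preliminaries

An *MDP* consists of a directed graph $G=(V,E)$ and a partition of $V$ into *player-1 vertices* and *random vertices*. At a random vertex each outgoing edge is taken with a fixed positive probability. At a player-1 vertex the edge is chosen by a strategy, which may depend on the history. Edges that leave player-1 vertices are *player-1 edges*. A *graph* is an MDP without random vertices.

There are no parallel edges, and initially every vertex has a successor, so $n\le m\le n^2$. We remove self-loops by subdividing them with new player-1 vertices. We write $G[X]$ for an induced subgraph, $\deg(v)$ for the number of edges initially incident to $v$, and $\deg(X)=\sum_{v\in X}\deg(v)$. Logarithms written $\log$ are binary, and $x_+=\max(x,0)$.

The objective $\mathit{Reach}(T)$ asks for a visit to $T$. A *Streett objective* is given by pairs $(L_j,U_j)$, $1\le j\le k$, with the meaning described above. We put $b=\sum_j(|L_j|+|U_j|)$ and drop empty pairs, so $k\le b$. A play that gets stuck, which is possible after deletions, violates the Streett objective. The *winning set* consists of the vertices from which some strategy meets the objective with probability 1.

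A *component* is a set $X$ of at least two vertices such that $G[X]$ is strongly connected. It is an *end-component* if it contains all successors of its random vertices. A *MEC* is an inclusion-maximal end-component. A component or end-component $X$ is *good* if $X\cap L_j\ne\emptyset$ implies $X\cap U_j\neq\emptyset$ for every $j$. We use two standard facts (see [1, Chapter 10] and [6]).

**(F1)** The winning set of $\mathit{Reach}(T)$ is the largest set $Y$ such that every random vertex of $Y\setminus T$ has all its successors in $Y$, and every vertex of $Y$ has a path to $T$ inside $Y$.

**(F2)** The winning set of a Streett objective is the winning set of $\mathit{Reach}(T)$, where $T$ is the union of the good end-components.

The *total time* of a decremental algorithm covers its initialization and all deletions. As in [2, 7], the deletion sequence must be independent of the algorithm's random choices. It may depend on uniquely determined answers, such as the SCC partition. We work on a word RAM that draws a uniform integer from a given range in constant time. A bound holds *with high probability* if, for every constant $c$, it holds with probability at least $1-n^{-c}$, with a hidden constant depending on $c$.

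## 3 Decremental SCCs

Throughout this section $G$ is the current graph and $m$ is its initial number of edges. We fix
$$M=4m,\qquad \Lambda=\max\{8,\lceil\log M\rceil\},\qquad \varepsilon=\frac1{100\Lambda},$$
$$\kappa=\lceil\sqrt\Lambda\,\rceil,\qquad R=2400\Lambda,\qquad D=300\Lambda\log\Lambda .$$
These values satisfy
$$2^{4D/R}\le\kappa\qquad\text{and}\qquad(1+\varepsilon)^R\ge 8. \tag{1}$$

### 3.1 Levels and Cheap Splits

We maintain growing edge sets $F_0\supseteq F_1\supseteq\cdots$ and vertex partitions $\mathcal P_0,\mathcal P_1,\dots$. An edge stays in $F_i$ even after its deletion from $G$. After every update the following invariants hold.

- **(I1)** $|F_i|\le m/2^i$.
- **(I2)** $\mathcal P_i$ is the SCC partition of $G-F_i$.

Here $F_0$ is the initial edge set and $\mathcal P_0$ consists of singletons. For $0\le i\le I=\lfloor\log m\rfloor+1$, *level $i$* receives the changes to $G$, $F_i$ and $\mathcal P_i$, and it maintains $F_{i+1}$ and $\mathcal P_{i+1}$. Each update is processed by the levels in increasing order. By (I1), $F_I=F_{I+1}=\emptyset$, so $\mathcal P_{I+1}$ is the SCC partition of $G$.

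Partitions change only by *splits*. A split replaces a block $C$ by $X$ and $C\setminus X$. The *piece* $X$ is listed explicitly, and $C\setminus X$ keeps the identifier of $C$. We treat the initialization as update 0, before which every partition is $\{V\}$ and every $F_i$ is empty.

From now until Theorem 12 we fix a level $i$ and assume (I1) and (I2) for $i$. The blocks of $\mathcal P_i$ are called *nodes*, and those of $\mathcal P_{i+1}$ are called *clusters*. Edges in $F_i$ are *long* and have length 1. All other edges are *short* and have length 0. The *weight* of a vertex is
$$w(v)=\deg(v)+2^i\cdot|\{e\in F_i: e\text{ is incident to }v\}|.$$
Weights are positive integers and never decrease. By (I1), $w(V)\le M$.

*Cheap sets.* Let $X$ be a nonempty subset of a cluster $C$. Its two *boundaries* are the set of current edges from $X$ to $C\setminus X$ and the set of current edges from $C\setminus X$ to $X$. Its *gain* is
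$$g(X)=w(X)\,\bigl\lceil\log\bigl(w(C)/w(X)\bigr)\bigr\rceil .$$
We call $X$ *cheap* if $w(X)\le\frac78w(C)$ and one of its boundaries $\partial$ consists of long edges and satisfies $2^i|\partial|\le\varepsilon g(X)$. Note that $g(X)\ge w(X)$ for cheap $X$.

The level changes its output only by *splitting off* a cheap set $X$: it adds $\partial$ to $F_{i+1}$ and splits $C$ with piece $X$. Nodes are strongly connected by short edges, so clusters remain unions of nodes.

**Lemma 1.** *The gains of all pieces sum to at most $12M\Lambda$. Consequently (I1) holds for $i+1$.*

*Proof.* Consider the nonnegative sum $\sum_C w(C)\log w(C)$ over all clusters. Each unit of weight, whether initial or added later, contributes at most $\log M+\log e\le2\Lambda$ to it. A split lowers it by at least $w(X)\log(w(C)/w(X))$. This is at least $g(X)/6$ because $\log(8/7)>1/6$. The first claim follows, and hence $2^i|F_{i+1}|\le12\varepsilon M\Lambda<m/2$. ∎

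### 3.2 Balls and Labelings

Let $d_C$ denote distance in $G[C]$, and let $\mathrm{rt}_C(u,v)=d_C(u,v)+d_C(v,u)$ be the *roundtrip distance*. For a vertex $u$ of a cluster $C$ with weight $W=w(C)$, define the *out-balls* and *in-balls*
$$B^+(u,j)=\{v\in C:d_C(u,v)\le j\},\qquad B^-(u,j)=\{v\in C:d_C(v,u)\le j\}.$$
Let $h^\pm(u)$ be the least $j$ with $w(B^\pm(u,j))>\frac78W$, or $\infty$ if there is none.

Cheapness of an out-ball always refers to its leaving edges, and cheapness of an in-ball to its entering edges. These edges are long. Each of them contributes $2^i$ to the weight of a vertex that is added in the next ball.

**Lemma 2.** *The following hold for out-balls, and symmetrically for in-balls.*

(a) *If no out-ball of $u$ is cheap, then $h^+(u)\le D$.*

(b) *If $h=h^+(u)$ is finite and no out-ball of $u$ of weight at least $W/\kappa$ is cheap, then $w(B^+(u,h-s))\le W/\kappa+(1+\varepsilon)^{-s}W$ for all integers $0\le s\le h$.*

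*Proof.* Put $x_j=w(B^+(u,j))$. If $j<h^+(u)$ and $B^+(u,j)$ is not cheap, then
$$x_{j+1}\ge x_j\bigl(1+\varepsilon\lceil\log(W/x_j)\rceil\bigr). \tag{2}$$

(a) Let $y_j=\ln(W/x_j)\le\Lambda$. For $j<h^+(u)$, inequality (2) gives $y_{j+1}\le y_j-\ln(1+\varepsilon y_j)\le(1-\varepsilon/2)y_j$. For such $j$ we also have $y_j\ge\ln(8/7)>1/8$. Thus $1/8<\Lambda e^{-\varepsilon j/2}$, and so $j<200\Lambda\ln(8\Lambda)\le D-1$.

(b) If $x_{h-s}\ge W/\kappa$, then (2) applies to $j=h-s,\dots,h-1$ and gives $W\ge x_h\ge(1+\varepsilon)^sx_{h-s}$. ∎

Call $u$ *regular* if $h^+(u),h^-(u)\le2D$ and $u$ has no cheap in-ball or out-ball of weight at least $W/\kappa$. Put $\sigma_u=h^+(u)+h^-(u)$. The next lemma shows that the roundtrip distances from a regular vertex are concentrated near $\sigma_u$.

**Lemma 3.** *Let $u$ be regular. The vertices $v$ with $\mathrm{rt}_C(u,v)\le\sigma_u$ have total weight more than $\frac34W$, and*
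$$\sum_{v\in C}w(v)\,2^{(\sigma_u-\mathrm{rt}_C(u,v))_+/R}\le14W .$$

*Proof.* For the first claim, intersect $B^+(u,h^+(u))$ and $B^-(u,h^-(u))$.

For the second, let $s^+(v)=(h^+(u)-d_C(u,v))_+$ and $s^-(v)=(h^-(u)-d_C(v,u))_+$. The factor multiplying $w(v)$ is at most
$$2^{(s^+(v)+s^-(v))/R}\le\tfrac12\bigl(4^{s^+(v)/R}+4^{s^-(v)/R}\bigr).$$
By Lemma 2(b) and (1), for every integer $a\ge0$ the vertices with $s^\pm(v)\ge aR$ weigh at most $W/\kappa+8^{-a}W$. Since $s^\pm\le2D$,
$$\sum_v w(v)4^{s^\pm(v)/R}\le\sum_{a=0}^{\lfloor2D/R\rfloor}4^{a+1}\Bigl(\frac W\kappa+\frac W{8^a}\Bigr)\le\frac{16}3\cdot\frac{2^{4D/R}}\kappa W+8W\le14W.\qquad∎$$

*Labelings.* We use the generalized Even–Shiloach trees of [2] in the following form. Let $Y$ be a union of nodes, some of which are *sources*. A *forward labeling* is a map $\ell:Y\to\mathbb N$ that is constant on nodes, is zero on sources, and satisfies $\ell(v)\le\ell(u)+\mathrm{length}(u,v)$ on every edge $(u,v)$ of $G[Y]$.

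An edge is *tight* if equality holds. A node is *supported* if it is a source or is entered by a tight edge from another node of $Y$. To *raise* an unsupported node is to add 1 to its label. *Backward labelings* are defined in the same way on the reversed graph.

**Lemma 4.**

(a) *A labeling remains a labeling when an unsupported node is raised, an edge is deleted or becomes long, a node is split, or a node is removed from $Y$ or from the sources. After $O(\deg(Y))$ initialization, the unsupported nodes can be maintained in time $O(\deg(N))$ for raising a node $N$ or removing it from $Y$, time $O(\deg(X))$ for a node split with piece $X$, and constant time for each other change.*

(b) *If all nodes are supported, then $\ell(v)$ is the distance from the sources to $v$ in $G[Y]$.*

*Proof.* (a) Every edge that enters an unsupported node from another node has slack at least 1, so raising preserves the inequalities. The other changes only remove or weaken constraints. For each node we store the number of tight edges entering it from other nodes. These counters are updated by scanning the edges incident to $N$ or $X$, or by inspecting the one changed edge.

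(b) The inequalities show that $\ell(v)$ is at most the distance. Conversely, start at the node of $v$ and follow tight edges backwards from node to node. Labels never increase along this walk. A repeated node would therefore give a cycle of short edges through several nodes, contrary to (I2). So the walk reaches a source. Joining its edges by paths of short edges inside the nodes gives a path of length $\ell(v)$. ∎

### 3.3 Algorithm Description and Correctness

A cluster is either *idle* or in a *phase*. The initial cluster $V$ is idle. A phase starts on a cluster $C_0$, records the weights $w_0$ at that moment, and has *size* $W=w_0(C_0)$. During the phase, pieces may be split off, and the phase continues on the remaining cluster $C$. The phase stores:

- a *root* $r$, a radius $\rho$, and a *core* $K\subseteq C$, which is a union of nodes;
- a forward labeling $\alpha^+$ and a backward labeling $\alpha^-$ of $K$, whose only source is the node containing $r$;
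- a forward labeling $\beta^+$ and a backward labeling $\beta^-$ of $C$, whose sources are the nodes of $K$.

For $\beta\in\{\beta^+,\beta^-\}$ and $j\ge1$, let $S_j=w(\{v\in C:\beta(v)\ge j\})$. We say that $\beta$ *overflows at $j$* if
$$S_j>2W\cdot2^{-\lfloor\varepsilon(j-1)\rfloor}.$$

To process an update, the level first applies all changes of $G$, $F_i$ and $\mathcal P_i$ to its data. It then calls Repair on every cluster that is in a phase and contains a split node or an endpoint of a deleted or newly long edge. Finally it calls Setup on idle clusters until none remains. Every piece that is split off is idle, and so is a cluster whose phase ends.

> **Algorithm 1: Setup$(C)$**, for an idle cluster $C$ of weight $W$
>
> 1. Pick any $z\in C$. Enumerate its out-balls and in-balls by increasing radius, up to $h^+(z)$ and $h^-(z)$, alternating single steps of the two searches. As soon as a cheap ball is found, split it off and return.
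> 2. Let $A=B^+(z,h^+(z))\cap B^-(z,h^-(z))$.
> 3. Draw $r_1,\dots,r_\kappa$ independently from $A$, with probabilities proportional to $w$.
> 4. If one of them has a cheap ball of weight at least $W/\kappa$, split off one such ball and return.
> 5. Start a phase with $r=r_1$, $\rho=\sigma_r+R$ and $K=\{v:\mathrm{rt}_C(r,v)\le\rho\}$. Set $\alpha^+=d_C(r,\cdot)$, $\alpha^-=d_C(\cdot,r)$ and $\beta^+=\beta^-=0$. Call Repair$(C)$.

> **Algorithm 2: Repair$(C)$**, for a cluster $C$ in a phase of size $W$
>
> 1. If the weight increases that occurred in the cluster during this phase total more than $W$, end the phase and return.
> 2. While a node of $K$ is unsupported in $\alpha^+$ or $\alpha^-$, raise it in that labeling, and remove it from $K$ if now $\alpha^++\alpha^->\rho$ on it.
> 3. If $w_0(K)<W/2$, end the phase and return.
> 4. Repeat the following.
>    - If some $\beta\in\{\beta^+,\beta^-\}$ overflows at some $j$, take the largest $j'$ with $1\le j'<j$ and $S_{j'+1}>(1-\varepsilon)S_{j'}$. Split off $X=\{v\in C:\beta(v)\ge j'\}$.
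>    - Otherwise, if a node is unsupported in $\beta^+$ or $\beta^-$, raise it in that labeling.
>    - Otherwise return.

If Setup reaches Line 2, then $h^\pm(z)\le D$ by Lemma 2(a). Hence $w(A)>\frac34W$, and routing through $z$ shows that $h^\pm(u)\le2D$ for all $u\in A$. So a phase starts exactly when all $\kappa$ samples are regular.

**Lemma 5.** *In Line 4 of Repair, the index $j'$ exists and $X$ is a cheap set disjoint from $K$.*

*Proof.* Lines 1 and 3 ensure that $w(C)\le2W$ and $w(K)\ge W/2$. If $j'$ did not exist, then $S_j\le2W(1-\varepsilon)^{j-1}\le2W\cdot 2^{-\varepsilon(j-1)}$, and there would be no overflow at $j$.

The set $X$ is nonempty since $S_{j'}\ge S_j>0$. It avoids $K$, where $\beta=0$, and so $w(X)\le\frac34w(C)$. Suppose $\beta=\beta^+$; the other case is symmetric. Every edge from $C\setminus X$ to $X$ is long and has a head with label exactly $j'$. This boundary $\partial$ therefore satisfies
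$$2^i|\partial|\le S_{j'}-S_{j'+1}<\varepsilon w(X)\le\varepsilon g(X).\qquad∎$$

The next lemma says that these splits have no influence on the core. Consider an execution of Setup on $C_0$, a vertex $u\in A$, and an update $t$ from then on. With $\sigma_u$ fixed at its value during that execution, define
$$K_u(t)=\{v\in C_0:\mathrm{rt}_{C_0}(u,v)\le\sigma_u+R\},$$
using the edges and lengths after update $t$. This set shrinks as $t$ grows. It does not depend on the samples or on anything that level $i$ does afterwards.

**Lemma 6.** *After Line 2 of Repair in update $t$ we have $K=K_r(t)$. The same holds if update $t$ does not call Repair on the cluster.*

*Proof.* For $v\in K_r(t)$, the shortest paths in $G[C_0]$ from $r$ to $v$ and from $v$ to $r$ lie inside $K_r(t)$. Thus, as long as $K_r(t)\subseteq K$, the labeling inequalities give $\alpha^+(v)+\alpha^-(v)\le\rho$, and $v$ is not removed. By induction over the updates and removals, $K_r(t)\subseteq K$.

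At the times in question all nodes of $K$ are supported. By Lemma 4(b), the labels are distances in $G[K]$. They sum to at most $\rho$, so $K\subseteq K_r(t)$. ∎

**Proposition 7.** *After each update, (I2) holds for $i+1$.*

*Proof.* Each call of Repair terminates because labels are bounded (see (3) below). Each call of Setup performs a split or starts a phase, and by Lemma 3 that phase does not end in the same update. So the update terminates.

At that point every cluster $C$ is in a phase and all nodes are supported in all four labelings. By Lemma 4(b), $G[K]$ is strongly connected, and every vertex of $C$ has paths to and from $K$ in $G[C]$. Edges of $F_{i+1}$ join different clusters, so $C$ is strongly connected in $G-F_{i+1}$.

Conversely, suppose a cycle of $G$ meets two clusters, and consider the first split that separated two of its vertices. The cycle had an edge in each boundary of that split, so it contains an edge of $F_{i+1}$. ∎

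### 3.4 Running Time

*Outline.* We first show that a phase of size $W$ costs amortized time $O(\Lambda W)$. We then show that the sizes of all phases sum to $O(M\Lambda)$.

**Lemma 8.** *Level $i$ takes time $O(M\Lambda^2+\Lambda\mathcal W)$, where $\mathcal W$ is the sum of the sizes of its phases.*

*Proof.* We charge $O(\Lambda g(X))$ to each piece $X$, which totals $O(M\Lambda^2)$ by Lemma 1, and $O(\Lambda W)$ to each phase of size $W$.

*Setup.* Breadth-first search with lengths 0 and 1 reaches and tests a ball $X$ in time $O(\deg(X))$. Since the two searches alternate, a call that returns in Line 1 costs $O(w(X))$. Any other call costs $O(\kappa W)$, excluding Repair. If it returns in Line 4, then $\kappa W\le\kappa^2w(X)=O(\Lambda g(X))$. Otherwise we charge the new phase.

*Core labels.* Each raise increases $\alpha^++\alpha^-$ on a node by one. This sum starts at the initial roundtrip distance $\mathrm{rt}(r,v)$ and never exceeds $\rho+1$. By Lemma 4, the cost is proportional to at most
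$$\sum_{v\in C_0}w_0(v)\bigl(\sigma_r+R+1-\mathrm{rt}(r,v)\bigr)_+\le(R+1)W+14RW=O(\Lambda W).$$
Here we used $x\le R\,2^{x/R}$ and Lemma 3.

*The labels $\beta^\pm$.* A raise happens only when there is no overflow, and it increases labels by one. Between raises the sets $\{v\in C:\beta(v)\ge j\}$ can only shrink. Together with $\deg(C)\le W$, this shows that at all times
$$\deg(\{v\in C:\beta(v)\ge j\})\le8W\,2^{-\varepsilon j}\qquad(j\ge1). \tag{3}$$
In particular, all these labels are $O(\Lambda^2)$.

The raises of a vertex $v$ have so far cost $O(\deg(v)\beta(v))$. When a piece $X$ is split off, (3) gives
$$\sum_{v\in X}\deg(v)\beta(v)\le\sum_{j\ge1}\min\{w(X),8W2^{-\varepsilon j}\}=O\Bigl(\Lambda w(X)\log\frac{8W}{w(X)}\Bigr)$$
for both labelings. This is $O(\Lambda g(X))$ because $w(C)\ge W/2$. For the vertices that are never split off during the phase, summing (3) over $j$ gives $O(\Lambda W)$.

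*Overflows.* For each of $\beta^\pm$ we store the vertices in buckets by label, the values $S_j$ up to the largest label, and the list of overflowing indices. A raise changes one value $S_j$. Finding $j'$, listing $X$ and removing it take time
$$O\Bigl(\sum_{v\in X}\bigl(\deg(v)+\beta^+(v)+\beta^-(v)\bigr)\Bigr),$$
because $X$ contains a vertex with the largest label in the overflowing labeling. This is covered by the preceding charge.

*Input changes.* A deletion costs $O(1)$. A newly long edge changes two weights and hence $O(\Lambda^2)$ values $S_j$, and there are at most $m$ such edges. A node split with piece $X$ costs $O(\deg(X))$. The latter costs sum to $O(M\Lambda)$ by Lemma 1 for level $i-1$, and to $O(m)$ if $i=0$. ∎

*The potential.* A phase can end although its cluster is still strongly connected, so Lemma 1 alone does not bound $\mathcal W$. Let $C(u)$ be the current cluster of $u$, and define
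$$f(x)=\max\Bigl\{2^{-x/R},\frac1{2\kappa}\Bigr\},\qquad Z(u)=\sum_{v\in C(u)}w(v)\,f\bigl(\mathrm{rt}_{C(u)}(u,v)\bigr),$$
where $f(\infty)=1/(2\kappa)$. These quantities appear only in the analysis. They satisfy
$$\max\{1,\;w(C(u))/(2\kappa)\}\le Z(u)\le M.$$

We divide the history of the level into *events*. In a *weight event*, one weight grows by 1. In a *structural event*, an edge is deleted, an edge becomes long, or a cluster is split. Structural events do not increase any $Z(u)$. The *variation* of $u$ in an event is the absolute change of $\ln Z(u)$, multiplied by the weight of $u$ before the event.

**Lemma 9.** *The total variation over all vertices and events is at most $5M\Lambda$.*

*Proof.* A weight event in a cluster $C$ increases $Z(u)$ by at most 1 for each $u\in C$. Its variation is thus at most $\sum_{u\in C}w(u)/Z(u)\le2\kappa$. All weight events together contribute at most $2\kappa M$.

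Now consider $\Phi=\sum_uw(u)\ln Z(u)\ge0$, which initially is at most $w(V)\ln M$. A weight event increases $\Phi$ by at most $2\kappa+\ln M$. A structural event decreases $\Phi$ by exactly its variation. So the structural events contribute at most $M\ln M+2\kappa M$, and the claim follows from $\kappa\le\Lambda$. ∎

*Late roots.* A *trial* is an execution of Line 3 of Setup. In a trial on $C_0$ with weights $w_0$ and $W=w_0(C_0)$, let $\tau(u)$ for $u\in A$ be the first update $t$ with $w_0(K_u(t))<W/2$, or $\infty$ if there is none. A regular vertex $u\in A$ is *late* if the regular vertices $v\in A$ with $\tau(v)\le\tau(u)$ have total $w_0$-weight at least $\frac3{16}W$.

**Lemma 10.** *In every execution, the sizes of the phases with a late root sum to $O(M\Lambda)$.*

*Proof.* We distinguish four kinds of such phases.

(i) The phase never ends. The final cores of these phases are disjoint, and each weighs at least $W/2$. So their sizes sum to at most $2M$.

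(ii) The phase ends in Line 1 of Repair. Each weight increase counts for at most one phase, so these sizes sum to at most $M$.

(iii) Pieces of total weight at least $W/16$ are split off during the phase. By Lemma 1 these sizes sum to $O(M\Lambda)$.

(iv) None of the above holds. Then the phase ends in Line 3, and by Lemma 6 it ends in update $\tau(r)$. Let $Q$ be the set of regular $u\in A$ with $\tau(u)\le\tau(r)$ that stay in the cluster for the whole phase. Since $r$ is late and (iii) fails, $w_0(Q)\ge W/8$.

Fix $u\in Q$, and let $Z_0$ be the value of $Z(u)$ at the start of the phase. By $\sigma_u\le4D$ and (1), we have $f(\sigma_u)=2^{-\sigma_u/R}$ and $f(\sigma_u+R)=f(\sigma_u)/2$. Lemma 3 gives
$$Z_0\le14Wf(\sigma_u).$$

At the start, vertices of $w_0$-weight more than $\frac34W$ are within roundtrip distance $\sigma_u$ of $u$. At the end, $w_0(K_u(\tau(r)))<W/2$. So among these vertices, a set of $w_0$-weight more than $W/4$ has either left the cluster or moved to roundtrip distance more than $\sigma_u+R$.

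Write $Z(u)$ as the part due to the weights $w_0$ plus the part due to $w-w_0$. The first part has dropped by at least $Wf(\sigma_u)/8\ge Z_0/112$. Weight events leave this part unchanged, and structural events increase neither part. Hence the decreases of $Z(u)$ during the phase total at least $Z_0/112$.

If $Z(u)\le2Z_0$ throughout the phase, then the decreases of $\ln Z(u)$ total at least $1/224$. Otherwise its increases total at least $\ln2$. In both cases $u$ has variation at least $w_0(u)/224$ during the phase, so $Q$ has variation at least $W/1792$.

A vertex belongs to at most one phase at a time, so no variation is counted twice. By Lemma 9 the sizes of the phases of kind (iv) sum to $O(M\Lambda)$. ∎

**Lemma 11.** *Fix the deletion sequence and the random choices of the levels below $i$. For every $s\ge0$, we have $\mathcal W=O(M(\Lambda+s))$ with probability at least $1-e^{-s}$.*

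*Proof.* The whole input of level $i$ is now fixed. So the regular vertices and the late vertices of a trial are determined before its samples are drawn. For a trial on a cluster of weight $W$ define
$$(\xi,\eta)=\begin{cases}(0,\,W/\kappa)&\text{if it splits off a ball,}\\(0,\,W)&\text{if it starts a phase with a late root,}\\(W,\,0)&\text{if it starts a phase with any other root.}\end{cases}$$
Then $\mathcal W\le\sum\xi+\sum\eta$, where the sums range over all trials. By Lemmas 1 and 10, $\sum\eta=O(M\Lambda)$ in every execution.

We claim that $\mathbb E[\xi]\le\mathbb E[\eta]$, conditioned on the history before the trial. First suppose that the regular vertices carry less than half the weight of $A$. Then a phase starts with probability at most $2^{-\kappa}$, and
$$\mathbb E[\xi]\le2^{-\kappa}W\le W/(2\kappa)\le\mathbb E[\eta].$$
Otherwise the regular vertices of $A$ weigh more than $\frac38W$. Those that are not late weigh less than $\frac3{16}W$, as one sees by applying the definition to the one with the largest $\tau$. Given that a phase starts, its root is distributed on the regular vertices of $A$ proportionally to weight. So it is late with probability at least $1/2$, and the claim follows.

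On $[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Since $\xi,\eta\le M$ and one of them is zero,
$$\mathbb E\Bigl[\exp\Bigl(\frac{\xi}{4M}-\frac\eta M\Bigr)\Bigr]\le1+\frac{\mathbb E[\xi]-\mathbb E[\eta]}{2M}\le1$$
under the same conditioning. The number of trials is bounded, since there are fewer than $n$ splits and at most $n$ new phases per update. Thus the product of these exponentials over all trials has expectation at most 1. By Markov's inequality, $\sum\xi\le4\sum\eta+4Ms$ with probability at least $1-e^{-s}$. ∎

**Theorem 12.** *The SCCs of a graph can be maintained under edge deletions by a Las Vegas algorithm in total time $O(m\log^3n)$, in expectation and with high probability. Every vertex stores the identifier of its SCC, so queries take constant time. All changes are reported as splits, and every vertex belongs to $O(\log n)$ reported pieces.*

*Proof.* By induction on $i$, Lemma 1 and Proposition 7 establish (I1) and (I2) on all levels. By Lemmas 8 and 11, one level takes time $O(M\Lambda(\Lambda+s))$ with probability at least $1-e^{-s}$. Its expected time is therefore $O(M\Lambda^2)$. There are $O(\Lambda)$ levels and $\Lambda=O(\log n)$, which gives the expected bound. Taking $s=\Theta(\log n)$ and a union bound over the levels gives the high-probability bound.

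We report the splits of level $I$. There $F_I=\emptyset$, so the weights are constant. Each piece has at most $7/8$ of the weight of its cluster, so a vertex lies in $O(\log n)$ pieces. ∎

## 4 Graphs with Streett Objectives

The union of two intersecting good components is a good component, so the maximal good components are disjoint. We maintain them under edge deletions.

*Bad vertices.* We keep a subgraph $H$ of $G$, initially $G$ itself, in the data structure of Theorem 12. Let $S$ be the SCC of a vertex $v$ in $H$. We call $v$ *bad* if $S=\{v\}$, or if $v\in L_j$ and $S\cap U_j=\emptyset$ for some $j$. A bad vertex stays bad when the partition is refined.

*Algorithm description.* While some bad vertex has not been *discarded*, we take the one with the smallest index and discard it. This means that we delete its remaining incident edges from $H$, in a fixed order. When an edge is deleted from $G$, we delete it from $H$ if it is still present, and we resume the loop.

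*Data structure.* We detect bad vertices with counters, in the manner of [12]. For each block $S$ and each $j$ with $S\cap(L_j\cup U_j)\neq\emptyset$, a record stores the number $|S\cap U_j|$ and a doubly linked list of the vertices of $S\cap L_j$ not yet reported for $j$. Each occurrence of a vertex in a pair points to its record.

On a split with piece $X$, we move the occurrences of the vertices of $X$ to new records, which we locate through a scratch array indexed by $j$. Afterwards we report and empty the list of each new or changed record whose counter is zero. The initial records are checked in the same way. Block sizes reveal the singletons. A vertex enters a heap when it is first reported.

**Proposition 13.** *Whenever the loop stops, the SCCs of $H$ with at least two vertices are the maximal good components of $G$, and all other vertices are discarded. The total time is $O(m\log^3n+b\log n)$, in expectation and with high probability.*

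*Proof.* Let $X$ be a good component of the current graph $G$. As long as $H$ contains all edges of $G[X]$, the set $X$ lies in one SCC of $H$, and none of its vertices is bad. By induction over the whole execution, no vertex of $X$ has been discarded, and $X$ lies in one SCC of $H$.

When the loop stops, all bad vertices are discarded and hence isolated in $H$. So every SCC of $H$ with at least two vertices is a good component, and every other vertex is discarded. This proves the first claim.

The set of bad vertices depends only on $H$, and ties are broken by a fixed rule. The sequence of deletions from $H$ is therefore independent of the random choices, and Theorem 12 applies. Each occurrence is moved $O(\log n)$ times at constant cost and is reported at most once. The heap costs $O(n\log n)$ in total. ∎

By (F2), one backward search from the good components now gives the winning set.

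**Theorem 14.** *The winning set of a Streett objective in a graph can be computed by a Las Vegas algorithm in time $O(m\log^3n+b\log n)$, in expectation and with high probability.*

## 5 Algorithms for MDPs

All algorithms in this section are Las Vegas, and all bounds hold in expectation and with high probability. The static problems are the special case without deletions.

### 5.1 Maximal End-Component Decomposition

We use the familiar view of random choice as strong fairness. For every edge $(u,v)$ that leaves a random vertex $u$, we add the Streett pair $(\{u\},\{v\})$. This increases $b$ by at most $2m$. Deletions of player-1 edges do not affect the added pairs.

**Lemma 15.** *The good end-components of the MDP are exactly the good components of its graph for the extended list of pairs.*

*Proof.* A component satisfies the added pairs if and only if it contains every successor of each of its random vertices. ∎

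Applying Proposition 13 to the added pairs alone gives the following.

**Theorem 16.** *The MECs of an MDP can be computed and maintained under player-1 edge deletions in total time $O(m\log^3n)$. Whether two vertices lie in a common MEC can be answered in constant time.*

### 5.2 Almost-Sure Reachability

Given an MDP and a target set $T$, we build a new MDP with $O(m)$ edges. It has a new player-1 vertex $z$. Each $v\in V$ is replaced by a player-1 vertex $v_{\rm in}$ and a vertex $v_{\rm out}$ of the same type as $v$. The edges are:

- $(v_{\rm in},v_{\rm out})$ and $(z,v_{\rm in})$ for $v\in V$;
- $(u_{\rm out},v_{\rm in})$ for $(u,v)\in E$;
- $(v_{\rm in},z)$ for $v\in T$.

**Theorem 17.** *The winning set of $\mathit{Reach}(T)$ can be computed, and maintained under player-1 edge deletions and removals of vertices from $T$, in total time $O(m\log^3n)$.*

*Proof.* Both kinds of update delete a player-1 edge of the new MDP. By Theorem 16 it suffices to show that $v$ is winning if and only if $v_{\rm in}$ and $z$ lie in a common end-component.

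Let $X$ be an end-component containing $z$, and put $Y=\{v:v_{\rm in}\in X\}$. For $v\in Y\setminus T$, the only successor of $v_{\rm in}$ is $v_{\rm out}$, so $v_{\rm out}\in X$. If $v$ is random, all its successors therefore lie in $Y$. Moreover, for every $v\in Y$, a simple path in $X$ from $v_{\rm in}$ to $z$ projects to a path in $Y$ from $v$ to $T$. By (F1), all vertices of $Y$ are winning.

Conversely, let $Y\ne\emptyset$ be the winning set, and put
$$X=\{z\}\cup\{v_{\rm in}:v\in Y\}\cup\{v_{\rm out}:v\in Y\setminus T\}.$$
The vertex $z$ reaches all of $X$ inside $X$. By (F1), every vertex of $X$ reaches $z$ inside $X$, and $X$ contains all successors of its random vertices. So $X$ is an end-component. ∎

### 5.3 MDPs with Streett Objectives

**Theorem 18.** *The winning set of a Streett objective in an MDP can be computed, and maintained under player-1 edge deletions with constant-time membership queries, in total time $O(m\log^3n+b\log n)$.*

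*Proof.* Run the algorithm of Proposition 13 with the extended list of pairs. This takes total time $O(m\log^3n+(b+m)\log n)$. By Lemma 15, whenever its loop stops, the set $T$ of undiscarded vertices is the union of the good end-components.

The set $T$ only shrinks, and the order in which it loses vertices does not depend on any random choices. We pass these removals and the edge deletions to the algorithm of Theorem 17. By (F2), that algorithm maintains the winning set of the Streett objective. ∎
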